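\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\jn}{\langle n\rangle}
\newcommand{\Jf}{J_n^{\mathrm{far}}}
\newcommand{\Jn}{J_n^{\mathrm{near}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Global Small Solutions of the Quasilinear Maxwell Equations\\ in Layered Media with Guided Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
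\maketitle

\begin{abstract}
We consider the undamped Maxwell system on $\R^3$ with an instantaneous nonlinearity of cubic order, such as the Kerr law. The medium depends on one coordinate and may jump across parallel planes. Its linear part is either homogeneous outside a slab or periodic, and is otherwise arbitrary. We prove that small, regular, charge-free data with compact support generate global solutions which scatter. The medium may trap infinitely many guided modes, and nothing is assumed about the curvature of their dispersion curves. The proof combines tangential energy estimates and a recovery of normal derivatives with a new endpoint Strichartz estimate. The latter rests on a bound, linear in the frequency up to logarithms, for the order of contact between a dispersion curve and its tangents.
\end{abstract}

\noindent{\bf 2020 MSC:} 35Q61, 35L50, 35B40, 78A50.

\noindent{\bf Key words:} Maxwell's equations, Kerr nonlinearity, quasilinear, layered medium, guided modes, global existence, Strichartz estimate.

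\section{Introduction}

Slab waveguides, dielectric coatings and Bragg stacks are built to confine light, and confinement strengthens nonlinear effects. An instantaneous nonlinear response makes Maxwell's equations quasilinear, and each jump of the material is a characteristic interface. It is thus natural to ask whether a weak pulse in such a structure stays regular forever, or whether it must eventually steepen and break.

Local well-posedness in the presence of interfaces is due to Schnaubelt and Spitz \cite{SS}. Small solutions are known to be global in homogeneous media, see \cite{Racke,LZ}, and on bounded domains with interior or boundary damping, see \cite{LPS,PS}. For an undamped planar interface in two dimensions, Dohnal, Schnaubelt and Tietz \cite{DST} constructed wave-packets of amplitude $\delta$ on time intervals of length $\delta^{-2}$. On the linear side, the global Strichartz estimates of D'Ancona and Schnaubelt \cite{DS} require $C^2$ coefficients which are non-trapping and asymptotically constant. The spectral theory of layered media is treated in \cite{Wilcox} and, for Maxwell's equations, recently in \cite{DPSW}. Global solutions of nonlinear wave equations on homogeneous waveguides and product spaces are obtained in \cite{LR,MSS,HS}. There each transverse mode solves an exact wave or Klein--Gordon equation. We know of no earlier global result for undamped quasilinear Maxwell equations in a layered dielectric waveguide or in a periodic medium.

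The obstacle is the following. For a cubic nonlinearity the energy method requires $\int\|U(t)\|_{L^\infty}^2\,dt<\infty$. A guided mode spreads in two directions only. This gives the decay $t^{-1/2}$, which just fails to be square integrable. Any gain has to come from the curvature of the dispersion curve. However, there are in general infinitely many such curves, they are not explicit, and they may have inflection points of unknown order. We show that at frequencies up to $R$ this order is $\mathcal O(R)$, up to logarithmic corrections at thresholds. The resulting gain in the decay exponent is only of size $1/R$ and comes with very large constants. It nevertheless yields square integrability at the cost of a fixed number of derivatives.

Our nonlinear argument uses the key idea of \cite{DST}, which builds on \cite{SS}. Only tangential derivatives enter the energy estimates. Normal derivatives are then recovered from the curl equations and the divergence condition, with constants independent of the length of the time interval. The linear argument borrows from the spherically averaged endpoint estimates for the planar Schr\"odinger equation of Tao \cite{Tao} and Stefanov \cite{Stef}, in particular the use of a maximal function near the axis. Endpoint estimates with angular regularity were applied to cubic equations in \cite{MNNO}. Higher order van der Corput bounds for band functions appear in \cite{Cucc}. Lemma~\ref{L:contact} adapts a classical principle on the growth and vanishing order of analytic functions, cf.\ \cite{RY}.

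We write $x=(x_1,y)$ with $y=(x_2,x_3)$. The electric and magnetic fields $U=(E,H)$ satisfy
\begin{equation}\label{E:Max}
\pa_t\mathcal D=\curl H,\qquad \pa_t\mathcal B=-\curl E,\qquad \dv\mathcal D=\dv\mathcal B=0,\qquad U(0)=U^{(0)}
\end{equation}
in the sense of distributions on $\R^3$. This formulation contains the interface conditions and excludes surface charges. The material law is
\begin{equation}\label{E:law}
(\mathcal D,\mathcal B)=\Lambda(x_1)U+N(x_1,U),\qquad \Lambda=\operatorname{diag}(\ep I_3,\mu I_3).
\end{equation}
Let $\Sigma\subset\R$ be a set whose points have mutual distances bounded from below, and let $\Gamma=\Sigma\times\R^2$ be the union of the interfaces. We assume the following.
\begin{itemize}
\item[(A1)] The functions $\ep,\mu$ are smooth on $\R\setminus\Sigma$, are bounded together with all derivatives, and have positive infima.
\item[(A2)] One of the following holds.
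\begin{itemize}
\item[(F)] For some $L\ge1$ we have $\ep=\ep_\pm$ and $\mu=\mu_\pm$ on $\{\pm x_1\ge L\}$, with constants $\ep_\pm,\mu_\pm$.
\item[(P)] The functions $\ep$ and $\mu$ have period $1$.
\end{itemize}
\item[(A3)] $N=\nabla_u\Psi$, where $\Psi$ is smooth on $(\R\setminus\Sigma)\times\R^6$, all its derivatives are bounded for $|u|\le1$, and $\pa_u^\beta\Psi(x_1,0)=0$ for $|\beta|\le3$.
\end{itemize}
The Kerr law corresponds to $\Psi=\frac14\chi_3(x_1)|E|^4$, with no sign condition on $\chi_3$.

We set $\cH^m=H^m(\R^3\setminus\Gamma)^6$ and $\cG^m(T)=\bigcap_{j=0}^mC^j([0,T],\cH^{m-j})$. Data satisfy the \emph{compatibility conditions of order $m$} if the tangential components of $\pa_t^jU(0)$, computed from the equations in each layer, have no jump at $\Gamma$ for $j<m$. Rotations about the $x_1$-axis are generated by
\[
\Omega U=(x_2\pa_3-x_3\pa_2)U-(e_1\times E,\,e_1\times H).
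\]
By $Z^\alpha$ we denote a product of $|\alpha|$ of the operators $\pa_t,\pa_2,\pa_3,\Omega$. Let $X$ be $L^2(\R^3)^6$ with the weight $\Lambda$. The operator $MU=(\ep^{-1}\curl H,-\mu^{-1}\curl E)$ with domain $H(\curl)^2$ is skew-adjoint on $X$. We write $\Pi$ for the orthogonal projection onto
\[
X_0=(\ker M)^\perp=\{U\in X:\dv(\ep E)=\dv(\mu H)=0\}.
\]
All $Z^\alpha$ commute with $\Lambda$, $M$ and $\Pi$.

\begin{thm}[Global existence and scattering]\label{T:main}
Assume {\rm(A1)--(A3)}. There are $\delta_0,C>0$, depending only on the medium, with the following property. Let $U^{(0)}\in\cH^{23}$ have compact support and satisfy the divergence conditions in \eqref{E:Max} and the compatibility conditions of order $23$. Suppose that
\[
\delta:=\sum_{i=0}^{22}\|\Omega^iU^{(0)}\|_{\cH^{22-i}}\le\delta_0 .
\]
Then \eqref{E:Max}, \eqref{E:law} has a unique solution $U$ that belongs to $\cG^{23}(T)$ for all $T>0$, and
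\begin{equation}\label{E:main}
\sup_{t\ge0}\sum_{|\alpha|\le22}\|Z^\alpha U(t)\|_{L^2}+\sum_{|\alpha|\le11}\|Z^\alpha U\|_{L^2(\R_+,L^\infty)}\le C\delta .
\end{equation}
The norm $\|U(t)\|_{W^{1,\infty}(\R^3\setminus\Gamma)}$ is at most $C\delta$ and tends to $0$ as $t\to\infty$. Moreover, $\|U(t)-e^{tM}U_+\|_{L^2}\to0$ for some $U_+\in X_0$.
\end{thm}

The decay is supplied by a linear estimate.

\begin{thm}[Endpoint Strichartz estimate]\label{T:Str}
Assume {\rm(A1)} and {\rm(A2)}. For $V\in X_0$ we have
\[
\|e^{tM}V\|_{L^2(\R,L^\infty(\R^3))}\le C\sum_{i=0}^4\|(1-M)^6\Omega^iV\|_{L^2}.
\]
\end{thm}

\begin{rem}
1. Admissible data are easy to find. Let $\mathcal D(0)$ and $\mathcal B(0)$ be curls of small test functions supported in $\R^3\setminus\Gamma$, for instance inside a guiding layer, and invert \eqref{E:law}. The threshold $\delta_0$ does not depend on the size of the support.

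2. Case (F) includes a single interface and every finite stack of homogeneous or graded layers, with arbitrary contrasts. Case (P) covers one-dimensional photonic crystals. No genericity or non-resonance condition is needed.

3. We have not optimized the numbers of derivatives. Charged data, memory effects and stratifications outside (A2) are not treated.
\end{rem}

Constants $C,c>0$, and those implicit in $\lesssim$ and $\approx$, depend only on the medium. The letter $R\ge1$ is always an upper bound for the frequency. Constants and powers of $R$ are absorbed into factors $e^{CR}$.

Section~\ref{S:eig} analyzes the time-harmonic problem and its dispersion curves. In Section~\ref{S:curve} we estimate waves carried by one such curve. These bounds are summed in Section~\ref{S:lin}, which proves Theorem~\ref{T:Str}. Section~\ref{S:loc} recalls the local theory, and Section~\ref{S:pf} contains the bootstrapping argument for Theorem~\ref{T:main}. The product estimates are collected in the appendix.

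\section{The time-harmonic problem}\label{S:eig}

\subsection{Bloch, guided and radiating modes}

For a tangential wave-number $k>0$, consider the self-adjoint operator
\[
A_k=\ep^{-1}\big(-\pa_1\mu^{-1}\pa_1+k^2\mu^{-1}\big)\quad\text{on }L^2(\R,\ep\,dx_1).
\]
It governs the TE polarization. The TM polarization is obtained by exchanging $\ep$ and $\mu$, which preserves our assumptions. We have $A_k\ge c_0^2k^2$ with $c_0=\inf(\ep\mu)^{-1/2}$. The equation $A_k\phi=\tau^2\phi$ is equivalent to
\begin{equation}\label{E:Y}
Y'=\begin{pmatrix}0&\mu\\ k^2\mu^{-1}-\tau^2\ep&0\end{pmatrix}Y,\qquad Y=(\phi,\mu^{-1}\phi')^\top .
\end{equation}
Let $\cT(k,\tau)$ be the propagator of \eqref{E:Y} over $[-L,L]$ in case (F) and over $[0,1]$ in case (P). It is entire on $\C^2$, is real for real arguments, and has determinant $1$. The propagators over all subintervals and their inverses are bounded by $\exp(C(1+|k|+|\tau|))$. This follows from Gronwall's lemma after dividing $Y_2$ by $1+|k|+|\tau|$. For $\tau\ge c_0k$ we also use
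\begin{equation}\label{E:Phi}
\Phi=\Big(\phi,\frac{\phi'}{\tau\mu}\Big)^\top,\qquad \Phi'=\tau\begin{pmatrix}0&\mu\\-b&0\end{pmatrix}\Phi,\qquad b=\ep-\frac{k^2}{\tau^2\mu}.
\end{equation}
In particular, $|\Phi'|\lesssim\tau|\Phi|$.

\emph{Case} (P). The Bloch transform decomposes $A_k$ into the operators on $(0,1)$ with the condition $Y(1)=e^{i\theta}Y(0)$, where $|\theta|<\pi$; see \cite{Weid}. For $\theta\ne0$ their eigenvalues $\omega_j(k,\theta)^2$, $j\ge1$, are simple and satisfy $\tr\cT(k,\omega_j)=2\cos\theta$.

\emph{Case} (F). We need the following classical expansion, see \cite[Chapter~3]{Wilcox} and \cite{Weid}.

\begin{lem}\label{L:exp}
Let $p,q,w$ be real and bounded with $\inf p,\inf w>0$, and let them be equal to constants $p_\pm,q_\pm,w_\pm$ for $\pm x_1\ge L$. Set $\mathcal L=w^{-1}(-\pa_1p\,\pa_1+q)$. For $\kappa>0$ let $\psi_-(\cdot,\kappa)$ be the solution of $\mathcal L\psi=w_-^{-1}(p_-\kappa^2+q_-)\psi$ of the form
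\[
\psi_-=e^{i\kappa(x_1+L)}+\mathfrak r\,e^{-i\kappa(x_1+L)}\ \ (x_1\le-L),\qquad \psi_-=\mathfrak t\,e^{i\kappa_+(x_1-L)}\ \ (x_1\ge L)
\]
with $\kappa_+\in[0,\infty)\cup i(0,\infty)$. Define $\psi_+$ symmetrically. The eigenvalues of $\mathcal L$ are simple and lie below $\min_\pm q_\pm/w_\pm$. If $\phi_j$ are the normalized eigenfunctions, then
\[
\big((a_j)_j,a_-,a_+\big)\mapsto\sum_ja_j\phi_j+\sum_\pm(2\pi w_\pm)^{-1/2}\int_0^\infty\psi_\pm(\cdot,\kappa)a_\pm(\kappa)\,d\kappa
\]
is a unitary map onto $L^2(\R,w\,dx_1)$ which diagonalizes $\mathcal L$.
\end{lem}

In \cite{Wilcox} the ratio $q/p$ is a positive constant. One reduces to this situation by adding a constant to $\mathcal L$ and substituting $dz=(q/p)^{1/2}dx_1$.

Put $\nu_\pm=(\ep_\pm\mu_\pm)^{1/2}$. When discussing eigenvalues we may assume $\nu_-\ge\nu_+$. The \emph{guided modes} are the eigenfunctions of $A_k$. Their eigenvalues $\omega_j(k)^2$ lie below $k^2/\nu_-^2$, and they decay at the rates
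\[
\gamma_\pm=(k^2-\nu_\pm^2\omega_j^2)^{1/2},\qquad \gamma:=\gamma_-\le\gamma_+ .
\]
Since $k^{-2}A_k$ decreases in $k$, the set on which $\omega_j$ exists is an open interval.

In both cases, Neumann bracketing gives $\omega_j\ge c(j-1)$. Hence only $\mathcal O(R)$ branches meet the range $\omega\le R$. Let $\phi$ be an eigenfunction with $\int\ep|\phi|^2=1$ belonging to a branch $\omega$, where we integrate over $(0,1)$ in case (P). Then $\|\Phi\|_{L^2}\lesssim1$ and $\|\Phi'\|_{L^2}\lesssim\omega$. First order perturbation theory yields
\begin{equation}\label{E:HF}
\omega\omega'=k\int\mu^{-1}|\phi|^2,\qquad \omega-k\omega'=\frac1\omega\int\mu^{-1}|\phi'|^2 .
\end{equation}

\subsection{Order of contact with tangent lines}

\begin{defi}\label{D:reg}
A \emph{dispersion curve} is a positive function $\omega\in C^1(I)$ on an open interval $I\subset(0,\infty)$ with $\omega\omega'\approx k$ and $k\lesssim\omega$. Let $\lambda\ge2$. A point $k_0\in I$ is \emph{$\lambda$-regular} if $\omega$ extends holomorphically to the disc $|k-k_0|<e^{-\lambda}k_0$, satisfies $|\omega'|\le e^\lambda k_0/\omega(k_0)$ there, and
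\begin{equation}\label{E:reg}
\max_{2\le m\le\lambda}\frac{k_0^{m-1}|\omega^{(m)}(k_0)|}{m!}\ge e^{-\lambda^2}\frac{k_0}{\omega(k_0)} .
\end{equation}
\end{defi}

A $\lambda$-regular point is $\lambda'$-regular for all $\lambda'\ge\lambda$. By \eqref{E:HF}, the branches $\omega_j$ are dispersion curves. So are the hyperbolas
\begin{equation}\label{E:hyp}
\omega(k)=\nu^{-1}(k^2\pm\eta^2)^{1/2},\qquad \nu\in\{\nu_-,\nu_+\},\quad 0<\eta\lesssim R,
\end{equation}
on the interval where $k\lesssim\omega$. For them $|\omega''|=\eta^2\nu^{-4}\omega^{-3}$. Therefore each of their points with $\omega\le R$ is $\lambda(\eta)$-regular, where $\lambda(\eta)=C\log(2+R/\eta)$.

For the branches $\omega_j$ we use the next lemma.

\begin{lem}\label{L:contact}
Let $\lambda\ge R$, and let $F$ be entire on $\C^2$ with $|F(k,\tau)|\le\exp(C(1+|k|+|\tau|))$. Let $\omega$ be holomorphic for $|k-k_0|<e^{-\lambda}$ with
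\[
F(k,\omega(k))=0,\qquad |k_0|+|\omega|\lesssim R,\qquad |\omega'(k_0)|\lesssim1.
\]
Let $\ell$ be the tangent line of $\omega$ at $k_0$, and suppose that $|F(k_*,\ell(k_*))|\ge e^{-\lambda}$ for some $|k_*|\lesssim R$. Then $|\omega^{(m)}(k_0)|/m!\ge e^{-C\lambda^2}$ for some $2\le m\le C\lambda$.
\end{lem}

\begin{proof}
Write $g(z)=F(k_0+z,\ell(k_0+z))=\sum g_mz^m$. Choose $1\le R_1\lesssim R$ with $|k_*-k_0|\le R_1$. Cauchy's estimate gives $|g_m|\le e^{CR}(2R_1)^{-m}$. For a suitable $m_*\approx\lambda$ we thus have $\sum_{m>m_*}|g_m|R_1^m\le e^{-\lambda}/2$. Evaluating $g$ at $k_*-k_0$, we find
\[
\max_{m\le m_*}|g_m|\ge\frac{e^{-\lambda}}{2(m_*+1)R_1^{m_*}}\ge e^{-C\lambda^2}.
\]
For $|z|<e^{-\lambda}$ we can factor $g=(\ell-\omega)G$ with $G=\int_0^1\pa_\tau F(k,\omega+s(\ell-\omega))\,ds$. Since $|G|\le e^{CR}$, the Taylor coefficients of $G$ up to order $m_*$ are at most $e^{C\lambda^2}$. Those of $\ell-\omega$ vanish for $m=0,1$ and equal $-\omega^{(m)}(k_0)/m!$ for $m\ge2$. Comparing coefficients proves the claim.
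\end{proof}

\begin{prop}\label{P:reg}
Let $\omega$ be one of the branches $\omega_j$, and let $\omega(k_0)\le R$. Then $k_0$ is $\lambda$-regular with
\[
\lambda=C\Big(R+\log\frac1{|\sin\theta|}\Big)\ \text{ in case {\rm(P)}},\qquad \lambda=C\Big(R+\log_+\frac1{\gamma(k_0)}\Big)\ \text{ in case {\rm(F)}}.
\]
\end{prop}

\begin{proof}
Let $d=|\sin\theta|e^{-C_1R}$ in case (P) and $d=\gamma^2e^{-C_1R}$ in case (F), with $C_1$ large. Then $d\le1$, and in case (F) also $d\le\gamma\le k_0$. We have to show $\lambda$-regularity with $\lambda=C(R+\log(1/d))$.

\emph{Step 1: the eigenvalue $\sigma=\omega(k_0)^2$ has distance at least $d$ from the rest of the spectrum.} Here the spectrum is that of the fibre operator in case (P). Let $\tilde\sigma\ne\sigma$ be another eigenvalue with $|\sigma-\tilde\sigma|\le1$. The eigenfunctions $\phi,\tilde\phi$ are orthogonal, and the two propagators differ by at most $e^{CR}|\sigma-\tilde\sigma|$.

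In case (P), normalize $|\tilde Y(0)|=1$. Then $|\tilde Y|\ge e^{-CR}$ on $(0,1)$, and $\|\tilde Y\|_{L^2}\lesssim R\|\tilde\phi\|_{L^2}$ gives $\|\tilde\phi\|_{L^2}\ge e^{-CR}$. The matrix $(\cT-e^{-i\theta})/(2i\sin\theta)$ projects onto $\C Y(0)$, and the corresponding matrix for $\tilde\sigma$ fixes $\tilde Y(0)$. So $\tilde\phi$ differs from a multiple of $\phi$ by at most $e^{CR}|\sigma-\tilde\sigma|/|\sin\theta|$. Orthogonality forces $|\sigma-\tilde\sigma|\ge d$.

In case (F), the essential spectrum is at distance $\gamma^2/\nu_-^2$. Take real eigenfunctions with $\phi(-L)=\tilde\phi(-L)=1$. As $|\gamma-\tilde\gamma|\lesssim|\sigma-\tilde\sigma|/\gamma$, we have $|Y-\tilde Y|\le e^{CR}|\sigma-\tilde\sigma|/\gamma$ on $[-L,L]$. From $Y(L)=\phi(L)(1,-\gamma_+/\mu_+)^\top$ we get $|\phi(L)|\ge e^{-CR}$. Suppose that $|\sigma-\tilde\sigma|<d$. If $C_1$ is large, then $\phi\tilde\phi>0$ for $x_1\ge L$, and
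\[
\int_{-\infty}^{-L}\ep\phi\tilde\phi=\frac{\ep_-}{\gamma+\tilde\gamma}\ge\frac cR,\qquad
\int_{-L}^L\ep\phi\tilde\phi\ge-e^{CR}\sup_{[-L,L]}|\phi-\tilde\phi|>-\frac cR .
\]
This contradicts orthogonality.

\emph{Step 2: analyticity.} We have $A_k=A_{k_0}+(k^2-k_0^2)(\ep\mu)^{-1}$. By the theory of bounded perturbations \cite[Chapter~VII]{Kato}, the eigenvalue is a holomorphic function $\sigma(s)$ of $s=k^2$ for $|s-k_0^2|\le cd$, with $|\sigma(s)-\sigma(k_0^2)|\lesssim|s-k_0^2|$. On a smaller disc, Cauchy's estimate gives $|\sigma'|\lesssim1$ and $|\sigma''|\lesssim1/d$. Now $\omega(k)=\sigma(k^2)^{1/2}$, $\omega'=k\sigma'/\omega$ and $k_0^2\lesssim\sigma(k_0^2)\le R^2$. The conditions of Definition~\ref{D:reg} other than \eqref{E:reg} follow.

\emph{Step 3: small $k_0$ in case {\rm(P)}.} Poincar\'e's inequality gives $\omega\gtrsim|\theta|\ge d$. We compute
\[
\omega\omega''=\sigma'+2k^2\sigma''-k^2(\sigma')^2\omega^{-2},
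\]
and $\sigma'(k_0^2)\approx1$ by \eqref{E:HF}. If $k_0\le cd$ with $c$ small, then $\omega\omega''\approx1$ at $k_0$, and \eqref{E:reg} holds with $m=2$.

From now on we may thus assume $k_0\gtrsim d$ in both cases. It suffices to find $F$ and $k_*$ as in Lemma~\ref{L:contact} with $|F(k_*,\ell(k_*))|\ge d^Ce^{-CR}$. Indeed, the lemma then applies with some $\lambda\approx R+\log(1/d)$. We have $k_0^{m-1}\ge e^{-C\lambda^2}$ for $m\le C\lambda$, and $k_0/\omega(k_0)\lesssim1$. So \eqref{E:reg} holds after multiplying $\lambda$ by a constant. Write $\ell(k)=\ell_0+\ell_1k$. By \eqref{E:HF}, $0\le\ell_0\le R$ and $0<\ell_1\lesssim1$.

\emph{Step 4: choice of $F$ in case {\rm(P)}.} Take $F=\tr\cT-2\cos\theta$ and $k_*=-\ell_0/(\ell_1+c_0)$. Then $\ell(k_*)=c_0|k_*|$. At this point the matrix in \eqref{E:Y} has nonnegative entries, so that $\tr\cT\ge2$. Hence $F(k_*,\ell(k_*))\ge2-2\cos\theta\gtrsim d^2$.

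\emph{Step 5: choice of $F$ in case {\rm(F)}.} The normalized eigenfunction satisfies $1=\int\ep\phi^2\le e^{CR}\phi(-L)^2/\gamma$, because $\gamma\le\gamma_+$. Keeping only the integral over $x_1<-L$ in \eqref{E:HF}, we obtain
\begin{equation}\label{E:l0}
\ell_0\ge\frac{\gamma\,\phi(-L)^2}{2\mu_-\omega}\ge\gamma^2e^{-CR}.
\end{equation}
The guided modes satisfy $W(\gamma_-,\gamma_+)=0$, where
\[
W(z_-,z_+)=\Big(\frac{z_+}{\mu_+},\,1\Big)\,\cT(k,\tau)\,\Big(1,\,\frac{z_-}{\mu_-}\Big)^\top,\qquad \gamma_\pm^2=k^2-\nu_\pm^2\tau^2 .
\]
We remove the square roots by symmetrization.

If $\nu_-=\nu_+$, let $F=W(\gamma,\gamma)W(-\gamma,-\gamma)$. This is a polynomial in $\gamma^2$ and the entries of $\cT$, so it is entire with the required growth. Take $k_*=0$. There $\gamma=i\kappa$ with $\kappa=\nu_-\ell_0$, and $F=|W(i\kappa,i\kappa)|^2$. Let $Y=\cT(1,i\kappa/\mu_-)^\top$. Since $\cT$ is real with determinant $1$, we have $\operatorname{Im}(\overline Y_1Y_2)=\kappa/\mu_-$. Therefore
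\[
F=\Big|Y_2+\frac{i\kappa}{\mu_+}Y_1\Big|^2\ge\frac{2\kappa}{\mu_+}\operatorname{Im}(\overline Y_1Y_2)\gtrsim\ell_0^2 .
\]

If $\nu_->\nu_+$, let $F$ be the product of the four functions $W(\pm\gamma_-,\pm\gamma_+)$. It is a polynomial in $\gamma_-^2$, $\gamma_+^2$ and the entries of $\cT$. The function $k-\nu_+\ell(k)$ is negative at $0$ and positive at $k_0$. Let $k_*\in(0,k_0)$ be its zero. There $\gamma_+=0$ and $\gamma_-=i\kappa$ with $\kappa=(\nu_-^2-\nu_+^2)^{1/2}\ell(k_*)\gtrsim\ell_0$. The second row of $\cT$ has norm at least $|\cT|^{-1}$, whence
\[
F=\big(\cT_{21}^2+\kappa^2\mu_-^{-2}\cT_{22}^2\big)^2\ge\min\{1,\ell_0\}^4e^{-CR}.
\]
In both situations \eqref{E:l0} gives the required lower bound.
\end{proof}

\section{Estimates along one dispersion curve}\label{S:curve}

Fix $\zeta\in C_c^\infty((\frac12,2))$, real-valued, with $\sum_{l\in\Z}\zeta(2^{-l}r)=1$ for $r>0$. We decompose the Bessel function of order $n\in\Z$ as
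\[
J_n=b_n+\sum_{l\ge1}J_{n,l},\qquad J_{n,l}(r)=\zeta(2^{-l}r)\sqrt{\frac2{\pi r}}\cos\Big(r-\frac{n\pi}2-\frac\pi4\Big).
\]
With $\jn=1+|n|$, we have
\begin{equation}\label{E:bn}
|b_n(r)|+|b_n'(r)|\lesssim\jn^3(1+r)^{-3/2}.
\end{equation}
For $r\le2\jn^2$ this follows from $|J_n|,|J_n'|\le1$. For larger $r$, the function $w=r^{1/2}J_n$ solves $w''+w=(n^2-\frac14)r^{-2}w$. Integrating from infinity shows that $w$ and $w'$ differ from their leading asymptotics by $\mathcal O(\jn^2/r)$, which gives \eqref{E:bn}. For an integer $l_0\ge1$ we set
\[
\Jf=\sum_{l\ge l_0}J_{n,l},\qquad \Jn=J_n-\Jf .
\]
Given a dispersion curve $\omega$, a function $\cK$ on $(0,\infty)$ and $a\in L^2(I)$ with bounded support, define
\[
T[\cK]a\,(t,\rho)=\int_Ie^{it\omega(k)}\cK(k\rho)\,a(k)\,k\,dk,\qquad \|a\|_\omega^2=\int_I\omega|a|^2k\,dk .
\]

\begin{lem}\label{L:curve}
Let $a$ vanish outside a set of $\lambda$-regular points. Then
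\begin{equation}\label{E:curve1}
\|T[J_n]a\|_{L^2_tL^\infty_\rho}+\|T[\Jf]a\|_{L^2_tL^\infty_\rho}\lesssim\jn^3\lambda^3\|a\|_\omega .
\end{equation}
There is a constant $C_*$ such that for $l_0\ge C_*\lambda^3$ we have
\begin{equation}\label{E:curve2}
\|T[\Jf]a\|_{L^2_tL^\infty_\rho}\lesssim e^{-\lambda}\|a\|_\omega .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the term $b_n$.} Writing $b_n(k\rho)=-\int_k^\infty\rho\,b_n'(k'\rho)\,dk'$, we get
\[
|T[b_n]a(t,\rho)|\le\|b_n'\|_{L^1}\sup_{k'}\Big|\int_{k<k'}e^{it\omega(k)}a(k)\,k\,dk\Big| .
\]
Carleson's theorem states that $g\mapsto\sup_{\tau'}|\int_{\tau<\tau'}e^{it\tau}g(\tau)\,d\tau|$ is bounded on $L^2(\R)$, see \cite{Car,LT}. We apply it with $\tau=\omega(k)$ and $g=ak/\omega'$, for which $\|g\|_{L^2}\approx\|a\|_\omega$. By \eqref{E:bn}, $\|T[b_n]a\|_{L^2_tL^\infty_\rho}\lesssim\jn^3\|a\|_\omega$.

It remains to prove
\begin{equation}\label{E:block}
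\|T[J_{n,l}]a\|_{L^2_tL^\infty_\rho}\lesssim\min\big\{1,\,e^{C\lambda^2}2^{-l/(2\lambda)}\big\}\|a\|_\omega .
\end{equation}
Summation over $l$ then yields both assertions.

\emph{Step 2: rescaling.} If $a$ is supported in a dyadic interval $[K,2K]$, then $T[J_{n,l}]a$ vanishes unless $2^{l-2}\le K\rho\le2^{l+1}$. These ranges have bounded overlap as $K$ varies. So the dyadic pieces add up in $\ell^2$, and it suffices to treat one of them. On $I\cap[K,2K]$ the function $\omega$ is comparable to a constant $\omega_K$, because $\omega^2$ varies by $\mathcal O(K^2)$ and $K\lesssim\omega$. Put $f(s)=\omega_KK^{-2}\omega(Ks)$, so that $f'\approx1$. After rescaling $k$, $\rho$ and $t$, estimate \eqref{E:block} reduces to
\begin{equation}\label{E:S}
\|Sg\|_{L^2_tL^\infty_r}\lesssim2^{l/2}\min\big\{1,e^{C\lambda^2}2^{-l/(2\lambda)}\big\}\|g\|_{L^2},
\end{equation}
where
\[
Sg(t,r)=\int_1^2e^{i(tf(s)\pm sr)}\beta(2^{-l}sr)g(s)\,ds,\qquad \beta(r)=r^{-1/2}\zeta(r).
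\]
For fixed $r$, Plancherel's theorem bounds $Sg$ and $\pa_rSg$ in $L^2_t$ by $C\|g\|_{L^2}$. Both vanish unless $r\approx2^l$. Sobolev's embedding in $r$ gives the first bound in \eqref{E:S}.

\emph{Step 3: the gain.} Let $Ks_0$ be $\lambda$-regular with $s_0\in[1,2]$. Then $|f'|\lesssim e^\lambda$ on the disc $|s-s_0|<e^{-\lambda}$, and $|f^{(m)}(s_0)|\gtrsim2^{-\lambda}e^{-\lambda^2}$ for some $2\le m\le\lambda$. By Cauchy's estimate there is $h=e^{-C\lambda^2}$ such that, for real $s$ with $|s-s_0|\le2h$,
\[
f'\approx1,\qquad |f''|+|f'''|\lesssim e^{3\lambda},\qquad |f^{(m)}|\ge h .
\]
The set $\{g\ne0\}$ is covered by $\mathcal O(1/h)$ intervals $[s_0-h,s_0+h]$ of this kind. We may thus assume that $g$ is supported in one of them. Let $\chi$ be a cutoff equal to $1$ on it and supported in $|s-s_0|\le2h$, with $|\chi^{(j)}|\lesssim h^{-j}$ for $j\le2$.

Fix a measurable function $r(t)\approx2^l$. The operator $g\mapsto S(\chi g)(t,r(t))$, composed with its adjoint, has the kernel
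\[
\mathcal I(t,t')=\int e^{i((t-t')f(s)\pm s(r(t)-r(t')))}\beta(2^{-l}sr(t))\,\beta(2^{-l}sr(t'))\,\chi(s)^2\,ds .
\]
Van der Corput's lemma \cite[Section~VIII.1]{Stein} bounds $|\int e^{i\varphi}v|$ by $5\cdot2^{m-1}\Theta^{-1/m}\|v'\|_{L^1}$ if $v$ has compact support in an interval on which $|\varphi^{(m)}|\ge\Theta$, with $m\ge2$. Hence
\[
|\mathcal I(t,t')|\le e^{C\lambda^2}(1+|t-t'|)^{-1/\lambda}.
\]
For $|t-t'|\ge C2^l$ the derivative of the phase has size $|t-t'|$. Two integrations by parts then give $|\mathcal I(t,t')|\le e^{C\lambda^2}|t-t'|^{-2}$. By Schur's test, $\mathcal I$ defines an operator on $L^2$ of norm at most $e^{C\lambda^2}2^{l(1-1/\lambda)}$. This bound is independent of $r(\cdot)$, so the second bound in \eqref{E:S} follows.
\end{proof}

We will also take suprema in $x_1$. Suppose that $T[\cK]$ satisfies $\|T[\cK]a\|_{L^2_tL^\infty_\rho}\le B\|a\|_\omega$ for all $a$ supported in a given set. Let $a=a(x_1,k)$ have this support in $k$, and write $\|a\|_{\omega,\mathcal Y}^2=\int\omega\|a(\cdot,k)\|_{\mathcal Y}^2\,k\,dk$. We use Sobolev's embedding in $x_1$ and the inequality $\sup_\rho\int dx_1\le\int\sup_\rho dx_1$. For an interval $J$ of length at least $1$ this gives
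\begin{align}
\|T[\cK]a\|_{L^2_tL^\infty(\R_+\times J)}&\lesssim B\|a\|_{\omega,H^1(J)},\label{E:sup1}\\
\|T[\cK]a\|_{L^2_tL^\infty(\R_+\times\R)}&\lesssim B\|a\|_{\omega,L^2(\R)}^{1/2}\|\pa_1a\|_{\omega,L^2(\R)}^{1/2}.\label{E:sup2}
\end{align}
No regularity of $a$ in $k$ is required. In particular, we never have to differentiate eigenfunctions with respect to $k$.

\section{Decay of the linear Maxwell flow}\label{S:lin}

\subsection{The scalar estimate}

Let $G_kg=(g,\mu^{-1}\pa_1A_k^{-1/2}g)^\top$. This operator maps a mode $\phi$ to the vector $\Phi$ from \eqref{E:Phi}.

\begin{prop}\label{P:scalar}
Let $f(k)$ belong to the spectral subspace of $A_k$ for $[0,R^2]$, and put $\|f\|^2=\int_0^\infty\|f(k)\|_{L^2(\R)}^2\,k\,dk$. Then
\[
u(t,\rho,x_1)=\int_0^\infty J_n(k\rho)\big(G_ke^{it\sqrt{A_k}}f(k)\big)(x_1)\,k\,dk
\]
satisfies $\|u\|_{L^2_tL^\infty_{\rho,x_1}}\lesssim\jn^3R^5\|f\|$.
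\end{prop}

\begin{proof}
\emph{Step 1: Bloch modes.} In case (P) we expand $f(k)=\int_{-\pi}^\pi\sum_ja_j(k,\theta)\phi_j\,d\theta$. Then $u=\int\sum_ju_{j,\theta}\,d\theta$, where $u_{j,\theta}=T[J_n](a_j\Phi_j)$ is formed with the curve $\omega_j(\cdot,\theta)$. The function $|u_{j,\theta}|$ is periodic in $x_1$. Proposition~\ref{P:reg}, \eqref{E:curve1} and \eqref{E:sup1} with $J=(0,1)$ give
\[
\|u_{j,\theta}\|_{L^2_tL^\infty}\lesssim\jn^3\Big(R+\log\frac1{|\sin\theta|}\Big)^3R^{3/2}\|a_j(\cdot,\theta)\|_{L^2(k\,dk)}.
\]
Only $\mathcal O(R)$ indices $j$ occur. The Cauchy--Schwarz inequality in $j$ and $\theta$ settles case (P).

In the remaining steps we assume (F) and expand $f(k)$ by Lemma~\ref{L:exp}.

\emph{Step 2: guided modes.} Consider $T[J_n](a_j\Phi_j)$ for one branch, and let $C_2$ be large. On the set where $\gamma\ge e^{-C_2R}$ we may take $\lambda\lesssim R$. By \eqref{E:sup2}, this set contributes at most $C\jn^3R^4\|a_j\|_{L^2(k\,dk)}$.

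Near the threshold the modes are spread out. The normalization implies $|\Phi_j(-L)|^2\lesssim\gamma$, and hence $|\Phi_j|^2\le e^{CR}\gamma$ on $[-L,L]$. The integrals of $|\Phi_j'|^2$ over the two half-lines equal $\gamma_\pm|\Phi_j(\pm L)|^2/2$. Thus $\|\Phi_j'\|_{L^2}^2\le e^{CR}\gamma$. On the set where $e^{-m-1}\le\gamma<e^{-m}$, with an integer $m\ge C_2R-1$, we may take $\lambda\lesssim m$. By \eqref{E:sup2}, this set contributes at most
\[
C\jn^3m^3e^{CR}e^{-m/4}\|a_j\|_{L^2(k\,dk)}.
\]
If $C_2$ is large, the sum over $m$ is $\lesssim\jn^3\|a_j\|_{L^2(k\,dk)}$. Summing over the $\mathcal O(R)$ branches yields the claim for the guided part.

\emph{Step 3: radiating modes.} We treat the family $\psi_-$ without assuming any order between $\nu_-$ and $\nu_+$. The family $\psi_+$ then follows by reflection. Let
\[
u[\cK,a]=\int_0^\infty\!\!\int_0^\infty e^{it\tau}\cK(k\rho)\,\Phi(x_1;\kappa,k)\,a(\kappa,k)\,d\kappa\,k\,dk,\qquad \tau=\frac{(k^2+\kappa^2)^{1/2}}{\nu_-},
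\]
where $a$ is supported in $\{\tau\le R\}$ and $\|a\|^2=\iint|a|^2\,d\kappa\,k\,dk$. We must estimate $u[J_n,a]$. Here $\kappa_+^2=\nu_+^2\tau^2-k^2$. Since $\operatorname{Im}(\overline Y_1Y_2)$ is constant,
\begin{equation}\label{E:flux}
\mu_-^{-1}\kappa\,(1-|\mathfrak r|^2)=\mu_+^{-1}|\mathfrak t|^2\operatorname{Re}\kappa_+ .
\end{equation}
So $|\mathfrak r|\le1$ and $|\Phi(-L)|\lesssim1$, and therefore $|\Phi|\le e^{CR}$ on $[-L,L]$.

A better bound holds if $k\le c_1\tau$, where $c_1^2=\frac12\inf\ep\mu$. Then $b\approx1$ in \eqref{E:Phi}. The quantity $(b/\mu)|\Phi_1|^2+|\Phi_2|^2$ has the derivative $(b/\mu)'|\Phi_1|^2$ in each layer, and it changes by a bounded factor at each of the finitely many interfaces in $[-L,L]$. Thus $|\Phi|\lesssim1$ on $[-L,L]$.

Let $a_1$ be the restriction of $a$ to $\{k\le c_1\tau\}$ and $a_2=a-a_1$. We split
\begin{equation}\label{E:split}
u[J_n,a]=u[J_n,a_1]+u[\Jf,a_2]+u[\Jn,a_2].
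\end{equation}

\emph{Step 4: foliation by hyperbolas.} Suppose that $B(\eta)$ bounds $T[\cK]$ on the part $\omega\le R$ of the curves \eqref{E:hyp}. Suppose also that $|\Phi|\le\mathfrak a$ on $[-L,L]$ for $(\kappa,k)$ in the support of $a$, where $\mathfrak a\ge1$. We claim that
\begin{equation}\label{E:fol}
\|u[\cK,a]\|_{L^2_tL^\infty}\lesssim R^{3/2}\,\mathfrak a\,\|B\|_{L^2(0,CR)}\|a\| .
\end{equation}
In each of the following regions we fix $\eta$, apply the bound for $T[\cK]$ to the $k$-integral, and then use Minkowski's and the Cauchy--Schwarz inequality in $\eta$.

For $x_1\le-L$ take $\eta=\kappa$. Here $\Phi$ is a combination of $e^{\pm i\kappa x_1}$ with bounded coefficients, and these exponentials do not depend on $k$. For $|x_1|\le L$ take $\eta=\kappa$ and use \eqref{E:sup1} with $\|\Phi\|_{H^1(-L,L)}\lesssim R\mathfrak a$.

For $x_1\ge L$ we have $\Phi=e^{i\kappa_+(x_1-L)}\Phi(L)$ and $|\Phi(L)|\lesssim|\mathfrak t|$. We divide the support of $a$ into three parts:
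\[
\text{(i) $\kappa_+$ is real},\qquad \text{(ii) $\kappa_+$ is imaginary, $|\kappa_+|\le\kappa$},\qquad \text{(iii) $\kappa_+$ is imaginary, $|\kappa_+|>\kappa$}.
\]
In (i) and (ii) we substitute $\eta=|\kappa_+|$ for $\kappa$ at fixed $k$. Then $\tau=\nu_+^{-1}(k^2\pm\eta^2)^{1/2}$ and $|d\kappa/d\eta|\approx\eta/\kappa$. The factor $e^{i\kappa_+(x_1-L)}$ is independent of $k$ and has modulus at most $1$. We obtain the bound
\[
CR^{1/2}\|B\|_{L^2(0,CR)}\Big(\iint|\Phi(L)|^2\,\frac\eta\kappa\,|a|^2\,d\kappa\,k\,dk\Big)^{1/2}.
\]
In (i) we have $|\Phi(L)|^2\eta/\kappa\lesssim1$ by \eqref{E:flux}. In (ii) this quantity is at most $\mathfrak a^2$. In (iii), the identity $\kappa^2+|\kappa_+|^2=(\nu_-^2-\nu_+^2)\tau^2$ shows that $|\kappa_+|\approx\tau$. Hence $\tau\|\Phi\|_{H^1(L,\infty)}^2\lesssim R^2\mathfrak a^2$, and we use \eqref{E:sup1} with $\eta=\kappa$. This proves \eqref{E:fol}.

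For the first term in \eqref{E:split} we have $\mathfrak a\lesssim1$ and $B=C\jn^3\lambda(\eta)^3$. So this term is bounded by $C\jn^3R^2\|a\|$.

For the second term, choose $l_0=\lceil C_*(C_3R)^3\rceil$ with $C_3$ large. If $\lambda(\eta)\le C_3R$, then \eqref{E:curve2} allows $B=Ce^{-C_3R}$. Otherwise $\eta\lesssim Re^{-cC_3R}$, and we use $B=C\jn^3\lambda(\eta)^3$. Thus
\[
\|B\|_{L^2(0,CR)}\lesssim\jn^3R^{1/2}e^{-c'C_3R}
\]
with $c'>0$ independent of $C_3$. We fix $C_3$ so that this compensates $\mathfrak a=e^{CR}$. The second term is then also bounded by $C\jn^3R^2\|a\|$.

\emph{Step 5: the near zone.} In the last term of \eqref{E:split} the modes may be exponentially large inside the slab. We therefore use orthogonality at fixed frequency instead of pointwise bounds. In the variables $(\tau,\kappa)$ we have $k\,dk=\nu_-^2\tau\,d\tau$, so that
\[
u[\Jn,a_2]=\int e^{it\tau}v\,d\tau,\qquad v=\nu_-^2\tau\int_0^{\nu_-\tau}\Jn(k\rho)\,\Phi\,a_2\,d\kappa .
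\]
For fixed $\tau$, our functions $\psi_-$ are also those of Lemma~\ref{L:exp} for $p=w=\mu^{-1}$ and $q=-\tau^2\ep$. The spectral parameter is now $-k^2\in[-\nu_-^2\tau^2,0]$. Let $g\in L^2(0,\nu_-\tau)$ and $\varphi=\int\psi_-g\,d\kappa$. The lemma gives $\|\varphi\|_{L^2}\lesssim\|g\|_{L^2}$. Since the quadratic form of $\mathcal L$ is nonpositive on $\varphi$, it also gives $\|\varphi'\|_{L^2}\lesssim\tau\|g\|_{L^2}$. Together with \eqref{E:Phi}, this yields
\[
\Big\|\int\Phi\,g\,d\kappa\Big\|_{H^1(\R)}\lesssim R\|g\|_{L^2}.
\]
By \eqref{E:bn}, $\|\Jn\|_{H^1(\R_+)}^2\lesssim\jn^6l_0$. Sobolev's embedding in $\rho$ and in $x_1$ and Plancherel's theorem in $t$ now imply
\begin{align*}
\|u[\Jn,a_2]\|_{L^2_tL^\infty}^2&\lesssim\iint\big(\|v\|_{H^1(\R)}^2+\|\pa_\rho v\|_{H^1(\R)}^2\big)\,d\rho\,d\tau\\
&\lesssim\jn^6l_0R^2\iint\Big(\frac\tau k+\tau k\Big)|a_2|^2\,\tau\,d\kappa\,d\tau\lesssim\jn^6R^7\|a\|^2 .
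\end{align*}
In the last inequality we used $k\approx\tau\le R$ on the support of $a_2$ and $l_0\lesssim R^3$.
\end{proof}

\subsection{Proof of Theorem \ref{T:Str}}

Assume first that $\Omega V=inV$ and that $V$ lies in the spectral subspace of $iM$ for $[-R,R]$. Take the Fourier transform in $y$ with the dual variable $k(\cos\vartheta,\sin\vartheta)$. Express the fields in the frame
\[
e_1,\qquad (0,\cos\vartheta,\sin\vartheta),\qquad (0,-\sin\vartheta,\cos\vartheta).
\]
Each component is then $e^{in\vartheta}$ times a function of $(t,x_1,k)$. The Cartesian components involve only the angular orders $n'\in\{n-1,n,n+1\}$. In modulus, the inverse Fourier transform of $e^{in'\vartheta}g(k)$ is $|\int J_{n'}(k|y|)g(k)\,k\,dk|$.

In this frame the system decouples. The TE block reads
\[
\pa_tE_3=-P_k^*(H_1,H_2),\qquad \pa_t(H_1,H_2)=P_kE_3,\qquad P_k\phi=\mu^{-1}(-ik\phi,\phi'),
\]
where $P_k$ acts from $L^2(\ep\,dx_1)$ to $L^2(\mu\,dx_1)^2$, and $P_k^*P_k=A_k$. The condition $V\in X_0$ means that $(H_1,H_2)$ lies in the range of $P_k$. The map $P_kA_k^{-1/2}$ is an isometry onto this range. Therefore
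\[
(E_3,H_1,H_2)=\sum_\pm\big(g_\pm,\ \mp iP_kA_k^{-1/2}g_\pm\big),\qquad g_\pm(t)=e^{\pm it\sqrt{A_k}}g_\pm(0),
\]
with $\|g_\pm(0)\|\lesssim\|V\|_{L^2}$. We apply Proposition~\ref{P:scalar} to $g_\pm(0)$ and to $kA_k^{-1/2}g_\pm(0)$, noting that $\|kA_k^{-1/2}\|\le1/c_0$. This controls all three components. The TM block is reduced to the TE block by the substitution $(E,H,\ep,\mu)\mapsto(H,-E,\mu,\ep)$. We arrive at
\[
\|e^{tM}V\|_{L^2L^\infty}\lesssim\jn^3R^5\|V\|_{L^2}.
\]
A general $V$ is decomposed with respect to $n\in\Z$ and dyadic $R\ge1$. The Cauchy--Schwarz inequality costs one more power of $\jn$ and of $R$, which proves the theorem. \qed

\subsection{The inhomogeneous problem}

The nonlinear source term does not belong to the domains of the powers of $M$, so Theorem~\ref{T:Str} cannot be applied to it directly. We trade powers of $M$ for time derivatives. The error is handled by recovering one normal derivative, in the spirit of \cite[Section~6.1, Steps III and IV]{DST}.

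\begin{lem}\label{L:normal}
Let $V\in D(M)$ and $G\in X$ with $V+G\in X_0$. Then
\[
\|V\|_{L^\infty}\lesssim\|G\|_{L^\infty}+\sum_{|\beta|\le3}\big(\|\pa_y^\beta V\|_{L^2}+\|\pa_y^\beta G\|_{L^2}\big)+\sum_{|\beta|\le2}\|\pa_y^\beta MV\|_{L^2}.
\]
\end{lem}

\begin{proof}
Write $V=(E,H)$, and let $G_1,G_2,G_3$ be the electric components of $G$. As distributions on $\R^3$,
\begin{gather*}
\pa_1E_2=(\curl E)_3+\pa_2E_1,\qquad \pa_1E_3=\pa_3E_1-(\curl E)_2,\\
\pa_1\big(\ep(E_1+G_1)\big)=-\ep\sum_{j=2,3}\pa_j(E_j+G_j).
\end{gather*}
We apply the inequality $\|g\|_{L^\infty}\lesssim\sum_{|\beta|\le2}(\|\pa_y^\beta g\|_{L^2}+\|\pa_y^\beta\pa_1g\|_{L^2})$ to $E_2$, $E_3$ and $\ep(E_1+G_1)$. The magnetic field is treated in the same way.
\end{proof}

\begin{prop}\label{P:inh}
Let $\pa_t(U+Q)=MU$ and $U+Q\in X_0$ on $[0,T]$. For $|\alpha|\le10$, assume that $Z^\alpha U\in C([0,T],D(M))$ and $Z^\alpha U,Z^\alpha Q\in C^1([0,T],X)$. Then, with a constant independent of $T$,
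\[
\|U\|_{L^2L^\infty}\lesssim\sum_{|\alpha|\le10}\|Z^\alpha U(0)\|_{L^2}+\|Q\|_{L^2L^\infty}+\sum_{|\alpha|\le11}\big(\|Z^\alpha Q\|_{L^1L^2}+\|Z^\alpha Q\|_{L^2L^2}\big).
\]
\end{prop}

\begin{proof}
The function $V=\Pi U$ solves $\pa_tV=MV+F$ with $F=-\Pi\pa_tQ$, and $U-V=-(1-\Pi)Q$. With $\mathcal R=(1-M)^{-1}$, the equation reads $V=\mathcal R(1-\pa_t)V+\mathcal RF$. Iterating this identity, we get
\[
U=\mathcal R^6V_6+V_*,\qquad V_6=(1-\pa_t)^6V,\qquad V_*=-(1-\Pi)Q+\sum_{i=0}^5\mathcal R^{i+1}(1-\pa_t)^iF .
\]
Since $\pa_tV_6=MV_6+(1-\pa_t)^6F$, Duhamel's formula, Minkowski's inequality and Theorem~\ref{T:Str} give
\[
\|\mathcal R^6V_6\|_{L^2L^\infty}\lesssim\sum_{i\le4}\big(\|\Omega^iV_6(0)\|_{L^2}+\|\Omega^i(1-\pa_t)^6F\|_{L^1L^2}\big).
\]
Next, $V_*\in D(M)$ and $V_*+Q\in X_0$. We have $M(1-\Pi)=0$, and the operators $\mathcal R$ and $M\mathcal R$ are bounded on $X$. Lemma~\ref{L:normal} thus yields
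\[
\|V_*(t)\|_{L^\infty}\lesssim\|Q(t)\|_{L^\infty}+\sum_{|\alpha|\le9}\|Z^\alpha Q(t)\|_{L^2}.
\]
Taking the $L^2$-norm in time finishes the proof.
\end{proof}

\section{Local existence theory}\label{S:loc}

Let $S(x_1,u)=\Lambda(x_1)+\pa_uN(x_1,u)$. By (A3), this matrix is symmetric and uniformly positive definite on a ball $\mathcal U=\{|u|<r_*\}$ with $r_*\le1$. In each layer the evolution equations in \eqref{E:Max} read $S(x_1,U)\pa_tU=\Lambda MU$, and they are coupled by the continuity of the tangential components.

We use the following special case of the main theorem of \cite[Section~7]{SS}. It is formulated there for one interface; the extension to finitely many is noted in the introduction of that paper.

\begin{thm}[Schnaubelt--Spitz]\label{T:SS}
Let $m\ge3$, and let there be finitely many parallel planar interfaces. Let $(\mathcal D,\mathcal B)=\Theta(x,U)$, where $\Theta$ is smooth in each layer with bounded derivatives for $u\in\mathcal U$. Assume that $\pa_u\Theta$ is symmetric, uniformly positive definite for $u\in\mathcal U$, and equal to the identity for large $|x|$. Let $U^{(0)}\in\cH^m$ take values in a compact subset of $\mathcal U$ and satisfy the compatibility conditions of order $m$.

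Then the evolution equations have a unique maximal solution, which belongs to $\cG^m(T)$ for all $T<T_+$. If $T_+<\infty$, then as $t\to T_+$ either the range of $U(t)$ comes arbitrarily close to $\pa\mathcal U$, or $\|\nabla U(t)\|_{L^\infty(\R^3\setminus\Gamma)}$ is unbounded.
\end{thm}

For compactly supported data the same conclusions hold for the law \eqref{E:law}. To see this, note that solutions propagate at a speed at most $\bar c$, which depends only on the lower bound of $\pa_u\Theta$. This follows from the usual weighted energy estimate, in which the interface terms cancel because $(E\times H)_1$ has no jump.

Let the data be supported in $|x|\le r_0$, and fix $T$. Choose $\chi\in C_c^\infty(\R^3,[0,1])$ equal to $1$ for $|x|\le r_0+\bar cT+1$. Replace \eqref{E:law} by
\[
\Theta=\chi\,(\Lambda u+N)+(1-\chi)u.
\]
The lower bound of $\pa_u\Theta$, and hence $\bar c$, is independent of $\chi$. Only finitely many interfaces meet the support of $\chi$, and the others can be dropped. Theorem~\ref{T:SS} applies. Up to time $T$ its solution is supported in $\{\chi=1\}$, so it solves the original problem. The $L^2$ energy estimate for differences gives uniqueness, and thus the solutions for different $T$ agree. The divergence conditions are preserved, since $\pa_t\mathcal D$ and $\pa_t\mathcal B$ are curls on $\R^3$.

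\section{Proof of Theorem \ref{T:main}}\label{S:pf}

Let $U$ be the maximal solution from Section~\ref{S:loc} with $m=23$, and put $Q=\Lambda^{-1}N(x_1,U)$. Then $U(t)$ has compact support, and the operators $Z$ preserve the interface conditions. For $|\alpha|\le22$, the function $Z^\alpha U$ is therefore continuous in $D(M)$, both $Z^\alpha U$ and $Z^\alpha Q$ are continuously differentiable in $X$, and
\begin{equation}\label{E:Zeq}
\pa_t(Z^\alpha U+Z^\alpha Q)=MZ^\alpha U,\qquad Z^\alpha U+Z^\alpha Q\in X_0 .
\end{equation}
We work with the continuous functions
\[
z(t)=\sum_{|\alpha|\le22}\|Z^\alpha U(t)\|_{L^2},\qquad p(t)=\sum_{|\alpha|\le11}\|Z^\alpha U(t)\|_{L^\infty}.
\]

\subsection{Bootstrapping argument}

Let $\varrho\in(0,r_*/2)$ be small. Suppose that for some $T<T_+$
\begin{equation}\label{E:boot}
\sup_{[0,T]}p+\|p\|_{L^2(0,T)}\le\varrho .
\end{equation}
We show that then
\begin{equation}\label{E:improve}
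\sup_{[0,T]}(z+p)+\|p\|_{L^2(0,T)}\le C\delta,
\end{equation}
where $C$ is independent of $T$, $\varrho$ and $\delta$.

\subsubsection*{Step I: The initial values}

We eliminate time derivatives by means of $\pa_tU=S^{-1}\Lambda MU$ in each layer. Then $Z^\alpha U(0)$ is a sum of products of functions $\pa_x^\beta\Omega^iU^{(0)}$ of total order at most $|\alpha|$. Each product has at least one such factor, and its coefficient is a bounded function of $(x_1,U^{(0)})$. Sobolev's embedding holds uniformly in the layers, since their thickness is bounded below. Hence all factors of order at most $20$ are bounded by $C\delta$ in $L^\infty$. For $\delta\le\delta_0$ with $\delta_0$ small, it follows that $z(0)+p(0)\lesssim\delta$.

\subsubsection*{Step II: Tangential derivatives}

For $1\le|\alpha|\le22$ let $r_\alpha=Z^\alpha N(U)-\pa_uN(U)Z^\alpha U$. By \eqref{E:Zeq}, the function $U_\alpha=Z^\alpha U$ solves
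\[
S\,\pa_tU_\alpha=\Lambda MU_\alpha-(\pa_tS)U_\alpha-\pa_tr_\alpha .
\]
For $\alpha=0$ the last two terms are absent. We take the $L^2$ scalar product with $U_\alpha$. The term containing $M$ vanishes by skew-adjointness. We have $|\pa_tS|\lesssim p^2$, and Lemma~\ref{L:calc} gives $\|\pa_tr_\alpha\|_{L^2}\lesssim p^2z$. Thus
\[
\frac d{dt}\sum_{|\alpha|\le22}\int SU_\alpha\cdot U_\alpha\,dx\lesssim p^2z^2 .
\]
The sum on the left is comparable to $z^2$. Gronwall's inequality and \eqref{E:boot} imply $z\lesssim\delta$ on $[0,T]$.

\subsubsection*{Step III: Normal derivatives}

For $|\alpha|\le11$ we apply Lemma~\ref{L:normal} with $V=Z^\alpha U$ and $G=Z^\alpha Q$, and we express $MV$ by \eqref{E:Zeq}. With Lemma~\ref{L:calc} this gives $p\lesssim z+p^2z+p^3$. For small $\varrho$ we conclude that $p\lesssim\delta$ on $[0,T]$.

We also need the pointwise bound
\begin{equation}\label{E:Lip}
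|\pa_1U|\lesssim|U|+|\pa_tU|+|\nabla_yU|\qquad\text{on }\R^3\setminus\Gamma .
\end{equation}
For the tangential components it follows from the curl equations. The two divergence conditions then form a linear system for $(\pa_1E_1,\pa_1H_1)$ whose right-hand side is already controlled. Its matrix is a principal submatrix of $S$ and hence uniformly positive definite. This proves \eqref{E:Lip}.

\subsubsection*{Step IV: Square integrability in time}

We apply Proposition~\ref{P:inh} to \eqref{E:Zeq} for all $|\alpha|\le11$. At most $22$ derivatives fall on $Q$. Lemma~\ref{L:calc} and the previous steps give, with norms taken over $(0,T)$,
\[
\|p\|_{L^2}\lesssim z(0)+\|p^3\|_{L^2}+\|p^2z\|_{L^1}+\|p^2z\|_{L^2}\lesssim\delta+\varrho^2\|p\|_{L^2}+\varrho^2\delta .
\]
For small $\varrho$ the middle term is absorbed, and \eqref{E:improve} is proved.

\subsection{Global existence and scattering}

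Fix $\varrho$ as above, and choose $\delta_0$ so small that $C\delta_0\le\varrho/2$ in \eqref{E:improve} and $p(0)\le\varrho/2$. By continuity, \eqref{E:improve} holds for all $T<T_+$. So $|U|\le r_*/2$, and by \eqref{E:Lip} the Lipschitz norm in the layers is at most $C\delta$. The blow-up criterion yields $T_+=\infty$, and \eqref{E:main} follows.

For $|\alpha|\le1$ the function $t\mapsto\|Z^\alpha U(t)\|_{L^\infty}$ is Lipschitz and square integrable, so it tends to $0$. By \eqref{E:Lip}, the same is true of $\|U(t)\|_{W^{1,\infty}(\R^3\setminus\Gamma)}$.

Finally,
\[
\pa_t\big(e^{-tM}\Pi U\big)=-e^{-tM}\Pi\pa_tQ,
\]
and the right-hand side belongs to $L^1(\R_+,X)$ because $\|\pa_tQ\|_{L^2}\lesssim p^2z$. Hence $e^{-tM}\Pi U(t)$ converges to some $U_+\in X_0$. The remaining part satisfies
\[
\|(1-\Pi)U\|_{L^2}=\|(1-\Pi)Q\|_{L^2}\lesssim\|U\|_{L^\infty}^2\|U\|_{L^2}\to0 .
\]
This completes the proof of Theorem~\ref{T:main}. \qed

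\appendix
\section{Product estimates}

\begin{lem}\label{L:calc}
In the notation of Section~\ref{S:pf}, let $p(t)\le1$. Then
\[
\|Z^\alpha Q\|_{L^\infty}\lesssim p^3\quad(|\alpha|\le11),\qquad \|Z^\alpha Q\|_{L^2}\lesssim p^2z\quad(|\alpha|\le22),
\]
and $\|\pa_tr_\alpha\|_{L^2}\lesssim p^2z$ for $1\le|\alpha|\le22$.
\end{lem}

\begin{proof}
Each $Z$ is a vector field which annihilates functions of $x_1$, plus a constant matrix. By (A3) and Taylor's formula, $N(x_1,U)$ is a trilinear form in $U$ with coefficients smooth in $U$. The chain rule shows that $Z^\alpha N(U)$ is a finite sum of terms
\[
\mathcal N(x_1,U)\big[Z^{\beta_1}U,\dots,Z^{\beta_j}U\big],\qquad j\ge3,\quad |\beta_1|+\dots+|\beta_j|\le|\alpha| ,
\]
where $\mathcal N$ is a multilinear map depending smoothly and boundedly on $U$. The terms containing a factor of order $|\alpha|\ge1$ add up to $\pa_uN(U)Z^\alpha U$. Hence $\pa_tr_\alpha$ is a sum of terms of the same type, of total order at most $23$, in which each factor has order at most $22$. In all cases at most one factor has order greater than $11$. We estimate a factor of highest order in $L^2$ and the others in $L^\infty$. For the first assertion all factors are estimated in $L^\infty$.
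\end{proof}

\end{document}
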